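# Rate–key limits of latent-space watermarking without unique preimages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jeon, Lee and Lim gave inner and outer bounds on the rate–key region for watermarking through a fixed renderer with exact output preservation. They proved the inner bound optimal when the target law has a unique latent preimage. We strengthen both bounds for arbitrary finite renderers, by single-letter expressions. On one family the new bounds coincide at every key rate, while both earlier bounds misjudge the key rate needed for full payload by unbounded factors. On a second family, which has no context, our converse is again tight at every key rate, and the earlier inner bound loses a factor 2−o(1) in payload. We also show that a key rate equal to the average log-rank of the renderer always suffices for full payload.

## 1. Model and results

All alphabets are finite, logarithms are binary, and $h$ is the binary entropy function.

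### 1.1 The model

We use the model of [1]. It consists of a target law $q(s,x)$ with $q(s)>0$ and a renderer $W_s(x|u)$. The preimage polytopes
$$\mathcal P_s=\{\text{laws }\mu\text{ on }\mathcal U:\ \mu W_s=q(\cdot|s)\}$$
are assumed nonempty.

A code of length $n$ has a uniform message $M$ of rate $R$, a uniform key $K$ of rate $r$, and an i.i.d. context $S^n$, all independent. A stochastic encoder maps $(M,K,S^n)$ to $U^n$, and the memoryless renderer produces $X^n$. The detector estimates $M$ from $(X^n,K)$. For all $m$ and $s^n$ the code must satisfy
$$P(x^n|s^n,m)=\prod_i q(x_i|s_i).\tag{1}$$

Let $C(r)$ be the largest $R$ such that $(R,r)$ lies in the closure of the pairs achievable with vanishing error. This function is concave and satisfies $0\le C(r)\le r$ [1], so it is continuous.

Call a law of $(V,S,U,X)$ *admissible* if $P(x|v,s,u)=W_s(x|u)$ and $(S,X)\sim q$. Its *gain* is
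$$G=I(V;X)-I(V;S).$$
All maxima of $G$ below are over admissible laws, and $T$ always denotes a function of $V$.

### 1.2 Previous results

To our knowledge, the best general bounds are those of Jeon, Lee and Lim [1, Theorem 1], who build on Guo et al. [2]:

- The convex hull of the pairs with $R<G$ and $r>R+I(V;S,U|X)$ is achievable.
- Every achievable pair satisfies $R\le G$ and $r\ge R+I(V;S|X)$ for some admissible law.

Equivalently, $C_{\rm in}\le C\le C_{\rm out}$, where
$$C_{\rm in}(r)=\max\{G:\ I(V;U|S,T)\le r,\ \ T\text{ independent of }(S,X)\},$$
$$C_{\rm out}(r)=\max\{G:\ I(V;X|S)\le r\}.$$
Here $T$ is the time-sharing variable. To see the equivalence, write each key constraint as $r\ge R+c-G$, where the *cost* $c\ge G$ is the mutual information displayed. If $c>r$, time sharing with a constant auxiliary scales $(G,c)$ to $(Gr/c,r)$, and $Gr/c\ge r+G-c$.

If every $\mathcal P_s$ is a single point, the *unique-preimage* (UP) condition, then $C=C_{\rm in}$ [1, Theorem 2]. The same hypothesis appears in Yu and Tan's work on exact channel resolvability [3]. Proposition 1 of [1] solves one non-UP example, and there too $C=C_{\rm in}$.

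All three functions eventually equal $C_\infty=\max G$. Let $r_{\rm out}\le r^*\le r_{\rm in}$ be the least key rates at which $C_{\rm out}$, $C$ and $C_{\rm in}$ reach this value.

### 1.3 New results

Define
$$\Delta_s(p)=\min_{\mu\in\mathcal P_s}D(p\|\mu),\qquad 
\kappa=\mathbb E\,\Delta_S(P_{U|S,V,X})-I(U;X|S,V).$$
Our bounds are
$$\overline C(r)=\max\{G:\ \kappa\le r\},$$
$$\underline C(r)=\max\{G:\ I(V;U|S,T)\le r,\ \ T-S-X\text{ is a Markov chain}\}.$$

**Theorem 1.** For every model and every $r\ge0$,
$$C_{\rm in}(r)\le\underline C(r)\le C(r)\le\overline C(r)\le C_{\rm out}(r).$$
In $\overline C$ it suffices to take $|\mathcal V|\le|\mathcal S||\mathcal U|+1$. In $\underline C$ it suffices to take $|\mathcal S|+2$ values of $T$, with $|\mathcal S||\mathcal U|+1$ values of $V$ for each. Moreover,
$$r^*\le\rho:=\sum_s q(s)\log\operatorname{rank}W_s.\tag{2}$$

**Corollary 2.** We have $C=\overline C=C_{\rm in}$ under UP, which recovers [1, Theorem 2]. The same equalities hold if there is no context and the vertices of the preimage polytope have disjoint supports.

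Both improvements in Theorem 1 can be strict in the same model.

**Theorem 3.** For every $L\ge3$ there is a model with $|\mathcal S|=L$ and $|\mathcal U|=|\mathcal X|=2L$ in which $\underline C=C=\overline C$ at every key rate, and
$$r_{\rm out}\le 1/L,\qquad r^*=1,\qquad r_{\rm in}\ge1+\log L-1/L.$$

In this model $\rho=\log(L+1)<r_{\rm in}$, so (2) also goes beyond the earlier inner bound.

**Theorem 4.** There is a model with no context and $|\mathcal U|=|\mathcal X|=5$ in which
$$r^*=\tfrac12\log5=1.160\ldots,\qquad r_{\rm in}=1.544\ldots$$
There is also a model with binary context in which, for every $n$, the $n$-letter extensions of both $C_{\rm in}$ and $\underline C$ are strictly suboptimal.

**Theorem 5.** Let $N$ be a sufficiently large power of 9 and put $\ell=\frac12\log N$. There is a model with no context, $|\mathcal U|=N$ and $C_\infty=\frac12\log3$, in which
$$C(r)=\overline C(r)=C_\infty\min\{1,r/\ell\}\qquad\text{for all }r\ge 0.$$
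In these models $C_{\rm out}(r)=\min\{r,C_\infty\}$, and $C_{\rm in}(\ell)\le(\frac12+o(1))\,C(\ell)$ as $N\to\infty$.

We do not determine $C$ for every renderer. In particular, whether $C=\overline C$ always holds remains open.

We will use the achievability theorem of [1] on blocks. If the $n$-fold product model has an admissible law with gain $nR$ and cost $nr$ in the definition of $C_{\rm in}$, then $C(r)\ge R$. Leftover coordinates are filled by sampling from $\mathcal P_s$. We call this *block achievability*.

## 2. The converse

Without UP, condition (1) does not force the latent law to be a product. The following lemma replaces that property. Its first step is the standard optimality condition for reverse information projections [4].

**Lemma 6.** Fix $s^n$. Let $Q$ be a law on $\mathcal U^n$ whose output under $\bigotimes_iW_{s_i}$ is $\bigotimes_i q(\cdot|s_i)$. Then every law $P$ on $\mathcal U^n$, with marginals $P_i$, satisfies
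$$D(P\|Q)\ge\sum_i\Delta_{s_i}(P_i).$$

*Proof.* We may assume $P\ll Q$. The marginals of $Q$ lie in the sets $\mathcal P_{s_i}$, so each term on the right is finite. Let $\mu_i$ attain $\Delta_{s_i}(P_i)$. Put $e_i=P_i/\mu_i$ on the support of $P_i$, and $e_i=0$ elsewhere.

Differentiating $D(P_i\|\mu_i+t(\mu-\mu_i))$ at $t=0^+$ shows that $\mathbb E_\mu e_i\le1$ for all $\mu\in\mathcal P_{s_i}$, with equality at $\mu_i$. Thus
$$\max\{e_i\cdot\mu:\ \mu\ge0,\ \mu W_{s_i}=q(\cdot|s_i)\}=1.$$
Linear programming duality gives a function $f_i:\mathcal X\to\mathbb R$, possibly taking negative values, such that
$$W_{s_i}f_i\ge e_i\ge0,\qquad \sum_xq(x|s_i)f_i(x)=1.$$
The renderer is memoryless and its outputs under $Q$ are independent. Hence
$$\mathbb E_Q\prod_ie_i(U_i)\le\mathbb E_Q\prod_i(W_{s_i}f_i)(U_i)=\mathbb E\prod_if_i(X_i)=1.$$
Jensen's inequality now gives $D(P\|Q)\ge\mathbb E_P\log\prod_ie_i(U_i)=\sum_i\Delta_{s_i}(P_i)$. ∎

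### 2.1 Properties of the new cost

Let $\mathcal U_s$ be the union of the supports of the laws in $\mathcal P_s$. A *slice* is a law $p$ on $\{(s,u):u\in\mathcal U_s\}$, extended to $X$ through the renderer. Put
$$g(p)=D(p_X\|q_X)-D(p_S\|q_S),\qquad k(p)=\mathbb E_p\Delta_S(p_{U|S,X})-I_p(U;X|S).$$
An admissible law has slices $p_v=P_{S,U|V=v}$, and
$$G=\mathbb E\,g(p_V),\qquad\kappa=\mathbb E\,k(p_V).$$

The function $\Delta_s$ is convex, because relative entropy is jointly convex. It is also continuous on laws supported in $\mathcal U_s$. Indeed, fix $\bar\mu\in\mathcal P_s$ with support $\mathcal U_s$. Restricting the minimum to laws $(1-\epsilon)\mu+\epsilon\bar\mu$ gives a continuous function within $-\log(1-\epsilon)$ of $\Delta_s$. Consequently $k$ is continuous, as is $g$.

Apply the support lemma [5, Appendix C], preserving $P_{S,U}$, $G$ and $\kappa$. This gives the cardinality bound for $\overline C$. For $\underline C$, apply it within each value of $T$, preserving $P_{S,U|T}$ and the averages of $g(p)$ and $H_p(U|S)$. Then apply Carathéodory's theorem to $T$, preserving $P_S$, the gain and the cost. By compactness, the maxima are attained.

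For $\mu\in\mathcal P_s$ and $q(x|s)>0$, define the posterior law $\mu^{s,x}(u)=\mu(u)W_s(x|u)/q(x|s)$. Expanding the logarithms gives
$$k(p)=\mathbb E_pD\big(p_{X|S}\,\|\,q(\cdot|S)\big)+\mathbb E_p\min_{\mu\in\mathcal P_S}D\big(p_{U|S,X}\,\|\,\mu^{S,X}\big).\tag{3}$$
Average this over the slices of an admissible law. The first term becomes $I(V;X|S)$. The second is nonnegative, and the choice $\mu=P_{U|S}$ bounds it by $I(V;U|S,X)$. Therefore
$$I(V;X|S)\le\kappa\le I(V;U|S).\tag{4}$$
In particular, $\overline C\le C_{\rm out}$.

### 2.2 Proof that $C\le\overline C$

Take a sequence of reliable codes satisfying (1), and set $V_i=(M,K,X^{i-1},S_{i+1}^n)$. Each $(V_i,S_i,U_i,X_i)$ is admissible. Denote its gain by $G_i$ and its new cost by $\kappa_i$.

The pairs $(S_i,X_i)$ are i.i.d. As in [1], Fano's inequality and the Csiszár sum identity give
$$nR-o(n)\le I(M,K;X^n)-I(M,K;S^n)=\sum_iG_i.$$
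For the key,
$$H(K)\ge I(K;U^n|S^n,M)=I(K,X^n;U^n|S^n,M)-I(X^n;U^n|S^n,M,K).$$

By (1), Lemma 6 applies with $Q=P_{U^n|S^n,M}$. Using it and then the convexity of $\Delta_s$,
$$I(K,X^n;U^n|S^n,M)\ge\sum_i\mathbb E\,\Delta_{S_i}(P_{U_i|S^n,M,K,X^n})\ge\sum_i\mathbb E\,\Delta_{S_i}(P_{U_i|S_i,V_i,X_i}).$$
By memorylessness,
$$I(X^n;U^n|S^n,M,K)=\sum_i\big[H(X_i|S^n,M,K,X^{i-1})-H(X_i|S_i,U_i)\big]\le\sum_iI(U_i;X_i|S_i,V_i).$$
Hence $H(K)\ge\sum_i\kappa_i$.

Choose a uniform time index and include it in the auxiliary. The resulting admissible law has $G\ge R-o(1)$ and $\kappa\le r+o(1)$. The set of attainable pairs $(G,\kappa)$ is compact, so $C(r)\le\overline C(r)$. ∎

### 2.3 Proof of Corollary 2

Under UP the right inequality in (4) is an equality, so $\overline C\le C_{\rm in}$.

Suppose next that the vertices $\mu_{s,a}$ of each $\mathcal P_s$ have disjoint supports, and let $A$ index the support containing $U$. Optimizing the mixture weights gives
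$$\Delta_s(p)=\sum_ap(a)D(p_{U|a}\|\mu_{s,a}).$$
Every admissible law has $P_{U|S,A}=\mu_{S,A}$. Therefore
$$\kappa=I(U;V,X|S,A)-I(U;X|S,V)=I(V;U|S,A)-I(A;X|S,V).\tag{5}$$

Without context, $A$ is independent of $X$. Put $\delta=I(A;X|V)$. In the definition of $C_{\rm in}$, the auxiliary $(V,A)$ with $T=A$ has gain $G+\delta$ and cost $\kappa+\delta$. If $\delta>0$, scale both by $\kappa/(\kappa+\delta)$. The cost is then $\kappa$, and the gain is at least $G$, because $G\le\kappa$ by (4). Thus $\overline C\le C_{\rm in}$. ∎

## 3. Achievability

The inequality $C_{\rm in}\le\underline C$ is immediate. Bold letters denote blocks of length $n$.

### 3.1 Proof that $\underline C\le C$

The strong functional representation lemma [6, Theorem 1] states the following. For finite random variables $A,B$, there is a finite $Z$ independent of $A$ such that $B$ is a function of $(A,Z)$ and
$$I(A;Z|B)\le\log(I(A;B)+1)+4.$$

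Take $n$ i.i.d. copies of a law feasible for $\underline C(r)$, and apply the lemma to $(\mathbf S,\mathbf T)$. Generate $(\mathbf V,\mathbf U,\mathbf X)$ from $(\mathbf S,\mathbf T)$, conditionally independently of $Z$. Since $\mathbf T-\mathbf S-\mathbf X$ is a Markov chain, $Z$ is independent of $(\mathbf S,\mathbf X)$.

Use the auxiliary $(Z,\mathbf V)$ with time-sharing variable $Z$. Its cost is
$$I(\mathbf V;\mathbf U|\mathbf S,Z)=I(\mathbf V;\mathbf U|\mathbf S,\mathbf T)\le nr.$$
Its gain is at least $nG-I(Z;\mathbf S|\mathbf V)$, and
$$I(Z;\mathbf S|\mathbf V)\le I(Z;\mathbf S,\mathbf V|\mathbf T)=I(Z;\mathbf S|\mathbf T)=O(\log n).$$
Block achievability gives $C(r)\ge G$ as $n\to\infty$. ∎

### 3.2 Proof of the rank bound (2)

We combine Lewis's change of density [7] with random sampling, an idea from the theory of subspaces of $L_1$ [8].

If nonzero vectors $y_j$ span a real space of dimension $d$, that space has an inner product for which
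$$y=\sum_j\Big\langle y,\frac{y_j}{\|y_j\|}\Big\rangle y_j\quad\text{for all }y,\qquad\sum_j\|y_j\|=d.\tag{6}$$
To see this, minimize $\sum_j\|Ay_j\|_2$ over $\det A=1$. With $z_j=Ay_j$, the Lagrange condition says that $\sum_jz_jz_j^{\mathsf T}/\|z_j\|_2$ is a multiple of the identity. Rescaling $A$ gives the first identity, and taking traces gives the second.

Fix $\epsilon>0$ and take the $n$-fold product $P$ of an admissible law with $G=C_\infty$. For each $\mathbf s$, and each $\mathbf v$ with $P(\mathbf v|\mathbf s)>0$, put
$$\pi_{\mathbf v}=P_{\mathbf X|\mathbf s,\mathbf v},\qquad y_{\mathbf v}=P(\mathbf v|\mathbf s)\,\pi_{\mathbf v}.$$
Apply (6) to the vectors $y_{\mathbf v}$. We suppress the dependence of these vectors and of the norm on $\mathbf s$. Then
$$\mathbb E\big[\|\pi_{\mathbf V}\|\ \big|\ \mathbf s\big]\le\prod_i\operatorname{rank}W_{s_i}.$$

Let $\lambda(\mathbf s,\mathbf v)=P(\mathbf v|\mathbf s)/P(\mathbf v)$. Call $(\mathbf s,\mathbf v)$ *good* if
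$$|\log\lambda(\mathbf s,\mathbf v)-nI(V;S)|\le n\epsilon\quad\text{and}\quad\|\pi_{\mathbf v}\|\le2^{n(\rho+\epsilon)}.$$
By the law of large numbers and Markov's inequality, $P(\text{good})\to1$.

**Sampling.** Draw $N=\lceil2^{n(I(V;S)+\rho+3\epsilon)}\rceil$ independent words $\mathbf V_j\sim P_{\mathbf V}$. For each $\mathbf s$ put
$$\omega_j=\frac{\lambda(\mathbf s,\mathbf V_j)}N\,1\{(\mathbf s,\mathbf V_j)\text{ good}\},\qquad Y=\sum_j\omega_j\pi_{\mathbf V_j}.$$
Then $\mathbb EY=\sum_{\mathbf v\text{ good}}y_{\mathbf v}$, and each summand of $Y$ has norm at most $2^{-n\epsilon}$. For a unit vector $e$, (6) gives
$$\sum_j\mathbb E\langle\omega_j\pi_{\mathbf V_j},e\rangle^2\le2^{-n\epsilon}\sum_{\mathbf v}\frac{\langle y_{\mathbf v},e\rangle^2}{\|y_{\mathbf v}\|}=2^{-n\epsilon}.$$
By Bernstein's inequality,
$$\Pr\{|\langle Y-\mathbb EY,e\rangle|>1/n\}\le2\exp\!\big(-2^{n\epsilon}/(4n^2)\big).$$
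There are only exponentially many pairs $(\mathbf s,\mathbf v)$. So with probability tending to one, the deviation is at most $1/n$ for every $\mathbf s$ and every $e=y_{\mathbf v}/\|y_{\mathbf v}\|$.

**Exactness.** On that event, (6) expresses $Y$ as $\sum c_{\mathbf v}y_{\mathbf v}$ with all $c_{\mathbf v}\le1+1/n$. Since $q(\cdot|\mathbf s)=\sum y_{\mathbf v}$, the remainder $q(\cdot|\mathbf s)-\frac n{n+1}Y$ is a nonnegative combination of rows of the block renderer.

Define a new auxiliary $J$ as follows. Given $\mathbf s$, with probability $\frac n{n+1}\omega_j$ set $J=j$ and draw $\mathbf U\sim P(\cdot|\mathbf s,\mathbf V_j)$. With the remaining probability set $J=0$ and draw $\mathbf U$ so as to realize the remainder. This law is admissible.

**Cost.** Each nonzero $\omega_j$ is at least $2^{-n(\rho+4\epsilon)-1}$, and $\sum_j\omega_j\le2$. Hence
$$I(J;\mathbf U|\mathbf S)\le H(J|\mathbf S)\le n(\rho+4\epsilon)+3.$$

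**Gain.** Let $\tilde P$ make $J$ uniform on $\{1,\dots,N\}$ and draw $(\mathbf S,\mathbf X)\sim P(\cdot|\mathbf V_J)$. On good pairs, the constructed law of $(J,\mathbf S,\mathbf X)$ equals $\frac n{n+1}\tilde P$. Since $\mathbb E\tilde P(\text{good})=P(\text{good})\to1$, the total variation distance between the two laws tends to zero in probability.

Conditional entropy has a continuity bound that does not depend on the size of the conditioning alphabet [9]. So $H(\mathbf S|J)$ and $H(\mathbf X|J)$ differ by $o(n)$ between the two laws. Under $\tilde P$, each is an average of $N$ i.i.d. terms of size $O(n)$, with respective means $nH(S|V)$ and $nH(X|V)$. Thus some list gives an admissible law with the cost above and gain
$$nH(X)-nH(S)-H(\mathbf X|J)+H(\mathbf S|J)=nC_\infty+o(n).$$
Block achievability and $\epsilon\to0$ prove (2). This completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 3

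Let $S$ be uniform on $\mathbb Z_L$. Both $U=(A,B)$ and $X=(F,Y)$ take values in $\mathbb Z_L\times\{\pm1\}$. The target is uniform for each context, and
$$W_s(f,y|a,b)=\frac{1+\alpha_{s,a}\,by\,1\{f=a\}}{2L},\qquad
\alpha_{s,a}=\begin{cases}1,&s=a,\\ 3/4,&s\ne a.\end{cases}$$
Then $\mathcal P_s=\{\mu:\mu(a,1)=\mu(a,-1)\text{ for all }a\}$, so (5) applies.

Put
$$\phi(c)=1-h\Big(\frac{1+c}2\Big)=(\log e)\sum_{j\ge1}\frac{c^{2j}}{2j(2j-1)}.$$
For a slice $p$, let $d_{s,a}=\mathbb E_p[B\,1\{A=a\}|S=s]$ and $c_a=\mathbb E_p[\alpha_{S,a}d_{S,a}]$. Then
$$g(p)=\frac1L\sum_a\phi(c_a)-D(p_S\|q_S),\qquad k(p)=1-H_p(B|S,A)-I_p(A;X|S).$$

Let $a^*$ maximize $|c_a|$. For $c\le1$,
$$c\ge|c_{a^*}|+\tfrac12\sum_{a\ne a^*}|c_a|\quad\Longrightarrow\quad\phi(c)\ge\sum_a\phi(c_a).\tag{7}$$
Indeed, squaring gives $c^2\ge\sum_ac_a^2$, and the power series can be compared term by term. A strict hypothesis gives a strict conclusion.

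**Step 1: every slice is dominated by one with constant $A$.** Put $\Phi_s=1-H_p(B|A,S=s)$. By convexity, $\Phi_s\ge\phi(\sum_a|d_{s,a}|)$.

For fixed $s$, the renderer is a degraded version of the one with all $\alpha_{s,a}=1$. Data processing therefore gives
$$I_p(A;X|S=s)\le\frac1L\Big(\Phi_s-\sum_a\phi(d_{s,a})\Big).$$
Define $m_s=|d_{s,a^*}|+(1-\frac1L)\sum_{a\ne a^*}|d_{s,a}|\in[0,1]$. By convexity again,
$$\Phi_s-I_p(A;X|S=s)\ge\Big(1-\frac1L\Big)\phi\Big(\sum_a|d_{s,a}|\Big)+\frac1L\phi(|d_{s,a^*}|)\ge\phi(m_s).$$

Let $p'$ have the same $S$-marginal as $p$, with $A=a^*$ and $\mathbb E[B|S=s]=m_s$. Then $k(p')=\mathbb E_p\phi(m_S)\le k(p)$. Since $\frac34(1-\frac1L)\ge\frac12$, the number $c=\mathbb E_p[\alpha_{S,a^*}m_S]$ satisfies the hypothesis of (7). Hence $g(p')\ge g(p)$.

**Step 2: the new bounds coincide.** The maps $(s,a,b)\mapsto(s+j,a+j,\pm b)$ preserve $g$ and $k$. Given any mixture of slices, apply a uniformly random such map and record it in $V$. The result is admissible, since $S$ is uniform and $B$ is fair given $(S,A)$.

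Start from an optimizer for $\overline C(r)$, replace each slice as in Step 1, and symmetrize. Now $T=A$ is a function of $V$, and $T-S-X$ is a Markov chain. By (5), $I(V;U|S,T)=\kappa\le r$. Therefore $\underline C(r)=C(r)=\overline C(r)$.

**Step 3: the maximizers of $g$.** By symmetrization, $C_\infty=\max_pg(p)$. An admissible law attains this value exactly when all its slices are maximizers.

Suppose $U$ is not constant under $p$. Replace it by the constant $(a^*,1)$, keeping $p_S$. The new coefficient is
$$c=\mathbb E_p\alpha_{S,a^*}\ge|c_{a^*}|+\tfrac34\,p(A\ne a^*).$$
If $p(A\ne a^*)>0$, the hypothesis of (7) holds strictly, because $\sum_{a\ne a^*}|c_a|\le p(A\ne a^*)$. Otherwise $B$ is nonconstant and $c>|c_{a^*}|$, so it again holds strictly. Every maximizer therefore has constant $U=(a,b)$.

Given $z=p_S(a)$, the divergence $D(p_S\|q_S)$ is uniquely minimized by making $p_S$ uniform off $a$. The objective becomes
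$$\frac1L\phi\Big(\frac{3+z}4\Big)-D\big(\mathrm{Bern}(z)\,\|\,\mathrm{Bern}(1/L)\big).$$
Its derivative at $z=1/L$ is positive. Its second derivative is
$$(\log e)\left[\frac1{L(1-z)(7+z)}-\frac1{z(1-z)}\right]<0.$$
So there is a single number $\tau>0$ such that every maximizer has $p_S=(1-\tau)q_S+\tau\delta_a$.

**Step 4: the three key rates.** Every maximizer has $k(p)=1$, so $r^*=1$ by Step 2. Also $I(V;X|S)\le I(U;X|S)\le1/L$, so $r_{\rm out}\le1/L$.

Finally, consider a law in the definition of $C_{\rm in}$ with $G=C_\infty$. Since $T$ is independent of $S$, we have $q_S=(1-\tau)q_S+\tau P_{A|T=t}$ for every $t$. Thus $A$ is uniform given $T$. Moreover, $B$ is fair given $(S,A,T)$, and $U$ is a function of $V$. The cost is therefore
$$H(U|S,T)=1+\log L-I(A;S|T).$$
Since $I(A;S|T)\le I(V;S)\le I(V;X)\le1/L$, the bound on $r_{\rm in}$ follows. ∎

## 5. Proof of Theorem 4

Let $\mathbb F$ be a field of order $N$ with a nontrivial additive character $\chi$. Write $\hat\mu(\xi)=\sum_u\mu(u)\chi(\xi u)$. Call a set $\mathcal F=-\mathcal F$ *self-complementary* if $\mathbb F^\times=\mathcal F\sqcup c\mathcal F$ for some $c$.

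The next lemma adapts Shannon's pentagon code [10] and the bounds of Delsarte and Lovász [11, 12]. See [13] for related linear codes in Cayley graphs.

**Lemma 7.** Let $\mathcal F$ be self-complementary. Consider a renderer on $\mathcal U=\mathbb F$, without context, whose columns have the same complex span as the functions $u\mapsto\chi(\xi u)$, $\xi\in\mathcal F\cup\{0\}$. Let $q$ be the output law of a uniform input. Then:

1. $\mathcal P=\{\mu:\hat\mu=0\text{ on }\mathcal F\}$, and $\mu(u)\le N^{-1/2}$ for every $\mu\in\mathcal P$ and every $u$.
2. If $Z$ is uniform on $\mathbb F$, the input $(Z,cZ)$ has output law $q\otimes q$.

*Proof.* The description of $\mathcal P$ follows from the span assumption. Let $U,U'$ be independent with law $\mu\in\mathcal P$. Every nontrivial Fourier coefficient $\hat\mu(\xi)\hat\mu(\xi/c)$ of $U+U'/c$ vanishes. This sum is therefore uniform, and $\mu(u)^2\le1/N$.

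For $\xi,\xi'\in\mathcal F\cup\{0\}$, we have $\xi+c\xi'=0$ only if $\xi=\xi'=0$. So all the relevant products of characters have the same means under $(Z,cZ)$ as under independent uniform inputs. ∎

Now take $\mathbb F=\mathbb F_5$, $\mathcal F=\{\pm1\}$ and $c=2$, with the renderer
$$W(x|u)=\tfrac15\big(1+\cos(2\pi(x-u)/5)\big),\qquad x,u\in\mathbb F_5,$$
and the uniform target.

A vertex of $\mathcal P$ is supported on at most three vertices of a regular pentagon and has its barycenter at the center. Up to rotation, its support is $\{0,2,3\}$, with weight $5^{-1/2}$ at $0$ and equal weights on the other two points. By concavity,
$$\min_{\mu\in\mathcal P}H(\mu)=h(5^{-1/2})+1-5^{-1/2}=:h_5=1.544\ldots$$

Add a context under which each position is *active* with probability $\theta\in(0,1]$. Active positions use $W$, and the others output a fixed erasure symbol. The case $\theta=1$ has no context.

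In the $n$-fold model, $\mathbf S$ is a function of $\mathbf X$. The gain is therefore
$$I(\mathbf U;\mathbf X|\mathbf S)-I(\mathbf U;\mathbf X|\mathbf S,V).$$
The rows of $W$ have equal entropy, so the first term is the same for all admissible laws. The rows are distinct, so the gain is maximal exactly when $(\mathbf S,V)$ determines the active latents $\mathbf U_{\rm act}$.

For $n=1$, Lemma 7 shows that every law of maximal gain has $\kappa\ge\frac\theta2\log5$. Theorem 1 gives $r^*\ge\frac\theta2\log5$.

Conversely, pair the active positions and use an independent copy of $(Z,2Z)$ on each pair. Use a uniform input on an unpaired active position and a constant input on inactive positions. With $V=(\mathbf S,\mathbf U)$ the gain is maximal, and the cost is at most $\frac12(n\theta+1)\log5$. Block achievability gives
$$r^*=\tfrac\theta2\log5.$$

Consider now either $n$-letter inner bound at maximal gain. Its cost is at least $H(\mathbf U_{\rm act}|\mathbf S,T)$. Given $(\mathbf s,t)$ with $j$ active positions, the law of $\mathbf U_{\rm act}$ has uniform output. Lemma 6, applied to point masses, bounds its atoms by $5^{-j/2}$. Its entropy is thus at least $\frac j2\log5$, and at least $h_5$ when $j=1$. The cost per letter is consequently at least
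$$r^*+\theta(1-\theta)^{n-1}\big(h_5-\tfrac12\log5\big).$$

For $\theta=n=1$ this equals $h_5$, which is attained by $V=U$ with a vertex law. For $\theta=\frac12$ it exceeds $r^*$ for every $n$. The maxima defining the inner bounds are attained, so each of them is strictly below $C(r^*)$ at key rate $r^*$. ∎

## 6. Proof of Theorem 5

Let $|\mathbb F|=N$ be a power of 9, and let $\chi(u)=\exp(2\pi i\operatorname{Tr}(u)/3)$, where $\operatorname{Tr}$ is the trace to $\mathbb F_3$. Fix $c\in\mathbb F$ with $c^2=-1$. Put $d=\lfloor N\ell^{-16}\rfloor$. All $o(1)$ terms below are uniform as $N\to\infty$.

### 6.1 The renderer

**Lemma 8.** For large $N$ there is a self-complementary $\mathcal F$ with the following properties.

1. The real function $w(u)=|\mathcal F|^{-1}\sum_{\xi\in\mathcal F}\chi(\xi u)$ satisfies $|w(u)|\le\ell^{-5}$ for $u\ne0$.
2. If a law $\mu$ has $\hat\mu=0$ on $\mathcal F$, its $d$ largest atoms have total mass $o(1)$.

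*Proof.* We use the following estimate of Rudelson and Vershynin [14, Lemma 3.5]. Take at most $N$ vectors $z_j\in\mathbb C^N$ with entries of modulus at most one, and independent uniform signs $\epsilon_j$. Then, for an absolute constant $c_0$,
$$\mathbb E\max_{|I|\le2d}\Big\|\sum_j\epsilon_j(z_jz_j^*)_{I\times I}\Big\|\le c_0\sqrt d\,\log^2N\,\Big\|\sum_jz_jz_j^*\Big\|^{1/2}.$$

Partition $\mathbb F^\times$ into orbits $\{\pm\xi_j,\pm c\xi_j\}$. Put $\pm\xi_j$ in $\mathcal F$ if $\epsilon_j=1$, and put $\pm c\xi_j$ in $\mathcal F$ otherwise. With $z_\xi=(\chi(\xi u))_u$, define
$$\Sigma=\frac1N\Big(\sum_{\xi\in\mathcal F}z_\xi z_\xi^*-\sum_{\xi\in c\mathcal F}z_\xi z_\xi^*\Big)=\frac1N\sum_{a=0}^3(-1)^a\sum_j\epsilon_j\,z_{c^a\xi_j}z_{c^a\xi_j}^*.$$
The vectors $z_\xi$ are orthogonal with squared norm $N$. Apply the estimate to each of the four inner sums. For some choice of signs,
$$\delta:=\max_{|I|\le2d}\|\Sigma_{I\times I}\|=O\big(\sqrt{d/N}\,\log^2N\big)=O(\ell^{-6}).$$
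For $u\ne0$ we have $w(u)=(N\Sigma_{u,0}-1)/(N-1)$, which proves property 1.

For property 2 we use the block decomposition of [15]. Fourier inversion gives $\mu=\mathbf 1/N-\Sigma\mu$. Sort the entries of $\mu$ in decreasing order into blocks $I_0,I_1,\dots$ of size $d$, the last possibly smaller. For $j\ge1$ we have $\|\mu_{I_j}\|_2\le\mu(I_{j-1})/\sqrt d$. Hence
$$\|\mu_{I_0}\|_2\le\frac{\sqrt d}N+\delta\sum_{j\ge0}\|\mu_{I_j}\|_2\le\frac{\sqrt d}N+\delta\|\mu_{I_0}\|_2+\frac\delta{\sqrt d}.$$
It follows that $\mu(I_0)\le\sqrt d\,\|\mu_{I_0}\|_2\le(d/N+\delta)/(1-\delta)=o(1)$. ∎

The renderer draws $F$ uniformly from $\mathcal F$ and computes $Y=\operatorname{Tr}(FU)$. It outputs $(F,Y)$ with probability $\frac12$, and an erasure symbol otherwise. The target is the output law of a uniform input.

Here $C_\infty=\frac12\log3$, and $C_{\rm out}(r)=\min\{r,C_\infty\}$ because there is no context. Lemma 7 applies. The input $(Z,cZ)$ with $V=Z$ has gain $2C_\infty$ and cost $2\ell$. Block achievability and time sharing give
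$$C(r)\ge C_\infty\min\{1,r/\ell\}.\tag{8}$$

### 6.2 Evaluating the converse

For a law $p$ on $\mathbb F$, define
$$\gamma(p)=\frac{g(p)}{C_\infty}=1-\frac{H_p(Y|F)}{\log3},\qquad\mathcal H(p)=\{u:p(u)\ge\ell^{-5}\},\qquad\beta(p)=p(\mathcal H(p)).$$

**Lemma 9.** For large $N$, every $p$ satisfies $k(p)\ge\ell\gamma(p)$ and $\gamma(p)\le\beta(p)+4\ell^{-2}$.

*Proof.* We omit the argument $p$. Two lower bounds on $k$ will be used:
$$k\ge\Delta-(1-\gamma),\qquad k\ge\Delta/2.\tag{9}$$
The first follows from the convexity of $\Delta$ and $I_p(U;X)=C_\infty(1-\gamma)\le1-\gamma$. The second follows by keeping only the erasure term in (3).

Put $m=\max_up(u)$ and
$$\eta=\frac1{|\mathcal F|}\sum_{\xi\in\mathcal F}|\hat p(\xi)|^2=\sum_{u,u'}p(u)p(u')w(u-u').$$
Given $F=\xi$, the collision probability of $Y$ is $(1+2|\hat p(\xi)|^2)/3$. Jensen's inequality and Lemma 8 give
$$\gamma\le\log_3(1+2\eta)\le2\eta,\qquad\eta\le m\beta+2\ell^{-5}.\tag{10}$$

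*Case 1: $m\ge3/4$.* Put $a=1-m$, so that $a\le h(a)/3$. Let $u_0$ be the location of the largest atom. The law $p$ is a mixture of laws $m\delta_{u_0}+a\delta_u$ with $u\ne u_0$. Each of these has $H(Y|F)=\frac23(1-w(u-u_0))h(a)$. By concavity,
$$1-\gamma\ge0.4\,h(a).$$
In particular, $\gamma\le1-a\le\beta$.

Data processing to the event $\{U=u_0\}$ and Lemma 7 give $\Delta\ge m\ell-h(a)$. By (9),
$$k-\ell\gamma\ge(1-\gamma)(\ell-1)-a\ell-h(a)\ge h(a)\big[0.4(\ell-1)-\ell/3-1\big]\ge0.$$

*Case 2: $\ell^{-2}\le m<3/4$.* Here $\beta\ge m\ge\ell^{-2}$, and $\mu(\mathcal H)\le\ell^52^{-\ell}$ for every $\mu\in\mathcal P$. Data processing to the event $\mathcal H$ gives
$$\Delta\ge\beta\log\frac{\beta\,2^\ell}{e\,\ell^5}\ge(1-o(1))\beta\ell.$$
By (10), $\eta\le(1+2/\ell)m\beta$. Since $\log(1+tx)\le t\log(1+x)$ for $t\ge1$,
$$\gamma\le(1+2/\ell)\,\beta\,\psi(m),\qquad\psi(m)=\frac{\log_3(1+2m^2)}m.$$
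The function $\psi$ is increasing on $(0,\frac34]$, with $\psi(\frac15)<0.4$ and $\psi(\frac34)<0.92$. Thus $\gamma\le\beta$.

If $m\le\frac15$, then $k\ge\Delta/2\ge(\frac12-o(1))\beta\ell\ge\ell\gamma$. If $m>\frac15$, then $\beta>\frac15$, and $k\ge\Delta-1\ge(1-o(1))\beta\ell\ge\ell\gamma$.

*Case 3: $m<\ell^{-2}$.* Let $f(u)=\sum_{u'}p(u')w(u-u')$. Then $|f|\le2\ell^{-2}$, $\mathbb E_pf=\eta$, and $\mathbb E_\mu f=0$ for every $\mu\in\mathcal P$. Parseval's identity gives
$$\mathbb E_pf^2\le m\sum_uf(u)^2=\frac{mN\eta}{|\mathcal F|}\le3\ell^{-2}\eta.$$
The function $1+4\ell f$ is at least $\frac12$ and has mean one under every $\mu\in\mathcal P$. Using $\ln(1+x)\ge x-x^2$ for $x\ge-\frac12$,
$$\Delta\ge\mathbb E_p\log(1+4\ell f)\ge(\log e)(4\ell-48)\eta\ge4\ell\eta.$$
By (9) and (10), $k\ge2\ell\eta\ge\ell\gamma$. Also $\gamma\le2\eta\le4\ell^{-2}$. ∎

Averaging the first inequality of Lemma 9 over slices gives $\kappa\ge\ell G/C_\infty$. With Theorem 1 and (8), this proves
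$$C(r)=\overline C(r)=C_\infty\min\{1,r/\ell\}.$$

### 6.3 The earlier inner bound

Take an admissible law, and let $I_0$ be the set of locations of the $d$ largest atoms of $P_U$. Consider the event $\{U\in\mathcal H(p_V)\setminus I_0\}$.

By Lemmas 8 and 9, its probability is at least $G/C_\infty-o(1)$. Under $P_V\otimes P_U$ its probability is at most $\ell^5/d$, because atoms outside $I_0$ are at most $1/d$. Data processing gives
$$I(V;U)\ge\big(G/C_\infty-o(1)\big)\log(d/\ell^5)-1.$$
This inequality is affine in the gain and the cost, so it survives time sharing. Since $\log(d/\ell^5)=2\ell-O(\log\ell)$,
$$C_{\rm in}(\ell)\le\big(\tfrac12+o(1)\big)C_\infty=\big(\tfrac12+o(1)\big)C(\ell).\qquad∎$$

## References

1. J. Jeon, M. Lee and S. H. Lim, *On the information-theoretic limits of latent-space watermarking through pretrained generators*, arXiv:2609.24377, 2026.
2. Guo et al., *Covert multi-bit LLM watermarking: an information theory and coding approach*, arXiv:2605.16709, 2026.
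3. L. Yu and V. Y. F. Tan, *Asymptotic coupling and its applications in information theory*, IEEE Trans. Inf. Theory 65 (2019); arXiv:1712.06804.
4. P. Grünwald, R. de Heide and W. Koolen, *Safe testing*, arXiv:1906.07801.
5. A. El Gamal and Y.-H. Kim, *Network Information Theory*, Cambridge University Press, 2011.
6. C. T. Li and A. El Gamal, *Strong functional representation lemma and applications to coding theorems*, IEEE Trans. Inf. Theory 64 (2018); arXiv:1701.02827.
7. D. R. Lewis, *Finite dimensional subspaces of $L_p$*, Studia Math. 63 (1978).
8. J. Bourgain, J. Lindenstrauss and V. Milman, *Approximation of zonoids by zonotopes*, Acta Math. 162 (1989).
9. R. Alicki and M. Fannes, *Continuity of quantum conditional information*, J. Phys. A 37 (2004).
10. C. E. Shannon, *The zero error capacity of a noisy channel*, IRE Trans. Inf. Theory 2 (1956).
11. P. Delsarte, *An algebraic approach to the association schemes of coding theory*, Philips Res. Rep. Suppl. 10 (1973).
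12. L. Lovász, *On the Shannon capacity of a graph*, IEEE Trans. Inf. Theory 25 (1979).
13. V. Guruswami and A. Riazanov, *Linear Shannon capacity of Cayley graphs*, arXiv:2009.05685.
14. M. Rudelson and R. Vershynin, *Sparse reconstruction by convex relaxation: Fourier and Gaussian measurements*, Proc. CISS 2006; arXiv:math/0602559.
15. E. Candès, J. Romberg and T. Tao, *Stable signal recovery from incomplete and inaccurate measurements*, Comm. Pure Appl. Math. 59 (2006).
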